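\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde g}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumprime}{\sideset{}{'}\sum}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The first moment of cubic Dirichlet $L$-functions]{Three main terms in the first moment of cubic Dirichlet $L$-functions}
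\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the smoothed first moment of $L(\frac12,\chi)$ over primitive cubic Dirichlet characters of conductor about $Q$. Unconditionally, we find three nonzero main terms, of orders $Q$, $Q^{5/6}$ and $Q^{3/4}$, with an error $O(Q^{7/10+\eps})$. On the generalized Riemann hypothesis the error is $O(Q^{5/8+\eps})$. The proof uses two large sieve inequalities for cubic Dirichlet characters, which we also establish.
\end{abstract}
\maketitle

\section{Introduction and main results}
Over the field $K=\mq(\omega)$, $\omega=\exp(2\pi i/3)$, a cubic character and its argument play symmetric roles, and the first moment of the associated $L$-functions is known quite precisely. Over $\mq$ the symmetry is lost, and the unconditional results are much weaker. This paper concerns the rational case.

Let $\cF$ be the set of primitive Dirichlet characters $\chi$ such that $\chi^3$ is principal and the conductor $q_\chi$ is coprime to $3$.

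\begin{theorem}\label{thm:main}
Let $\Phi$ be a smooth function with compact support in $(0,\infty)$, and let $\widetilde\Phi$ be its Mellin transform. For $Q\ge1$,
\begin{equation}\label{eq:main}
\sum_{\chi\in\cF}L(\tfrac12,\chi)\Phi\Big(\frac{q_\chi}{Q}\Big)
=C_1\widetilde\Phi(1)Q+C_2\widetilde\Phi(\tfrac56)Q^{5/6}+C_3\widetilde\Phi(\tfrac34)Q^{3/4}+O(Q^{7/10+\eps}),
\end{equation}
where $C_1>0$, $C_2<0$ and $C_3>0$ are given by \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3}. If the generalized Riemann hypothesis (GRH) holds for Dirichlet $L$-functions and for Hecke $L$-functions of finite order over $K$, then $7/10$ may be replaced by $5/8$.
\end{theorem}

The first asymptotic formula for this moment is due to Baier and Young \cite{BY}, who obtained the leading term with an error $O(Q^{37/38+\eps})$. Gao and Zhao \cite{GZ} reached the exponent $7/8$ on the Lindel\"of hypothesis. The closest earlier result is that of Hong \cite{Ho}, who on GRH isolated the term of order $Q^{5/6}$, with an error $O(Q^{23/28+\eps})$. Our $C_1$ and $C_2$ agree with the constants in \cite{Ho}. Theorem \ref{thm:main} removes the hypothesis from these results, reduces their error terms, and exhibits a third term.

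For the Hecke families over $K$, terms of order $Q^{5/6}$ have been isolated by Hamdar \cite{Ha} and by Diaconu, Ion, Pa\c{s}ol and Popa \cite{DIPP}. For function fields, see \cite{DFL}.

One would like \eqref{eq:main} to hold with an error $O(Q^{1/2+\eps})$. We have not been able to prove this, even on GRH.

We describe the method briefly. The functional equation of $L(s,\chi)$ leads to a sum of cubic Gauss sums $g(m,n)$ over $m\in\mz$ and $n\in\mz[\omega]$. If the sum over $n$ were complete, it would be Kubota's Dirichlet series, which has a functional equation of its own. However, $n$ must be coprime to $m$ and free of rational prime factors. We remove both conditions by one sieve. This produces double Dirichlet series, indexed by certain $r\in\mz[\omega]$, each of which has a functional equation of known conductor. We use the functional equation when $r$ is small, and estimate the sum over $\chi$ directly when $r$ is large.

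Altering local factors to gain functional equations, and sieving afterwards, is an idea from the theory of multiple Dirichlet series; see \cite{FHL}, \cite{DT}, \cite{DW}. Hong \cite{Ho} used cancellation in the sieve for rational prime factors, on GRH. We need cancellation in $r$ in both ranges, and we get it unconditionally from the next theorem.

\begin{theorem}\label{thm:sieve}
Let $Q,M\ge1$. If $(a_k)$ is supported on cubefree positive integers with $\rad(k)\le M$, then
\begin{equation}\label{eq:LS1}
\sum_{\chi\in\cF,\ q_\chi\le Q}\Big|\sum_k a_k\chi(k)\Big|^2\ll (Q+M^2)^{1+\eps}\sum_k|a_k|^2 .
\end{equation}
If $|b_\chi|\le1$, then
\begin{equation}\label{eq:LS2}
\sum_{m\le M}\Big|\sum_{\chi\in\cF,\ q_\chi\le Q}b_\chi\chi(m)\Big|^2\ll (QM)^\eps\, Q\,\big(M+Q^{3/2}+Q^{5/4}M^{1/4}\big).
\end{equation}
\end{theorem}

The bound \eqref{eq:LS1} is essentially sharp for $Q\ge M^2$, while the corresponding range in \cite{BY} is $Q\ge M^{5/2}$. It is a short deduction from Young's large sieve for rationals \cite{Y}, where the real difficulty lies. For \eqref{eq:LS2} we follow the proof of the bound $Q(M+Q^{5/3})$ in \cite{BY}, and add a saving from the dual variable.

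\section{Preliminaries}
Here we fix notation and state the results that we quote. The value of $\eps>0$ may change from line to line.

\subsection{Cubic characters}
An element of $\mz[\omega]$ is \emph{primary} if it is $\equiv1\pmod 3$. The letter $\varpi$ denotes a primary prime, and $\leg{m}{n}$ is the cubic residue symbol. For primary $m,n$ we have $\leg mn=\leg nm$. By conjugation, $\leg mn=1$ for coprime rational $m,n$, and $\leg{\varpi}{\overline\varpi}=1$ if $\varpi\ne\overline\varpi$.

Let $\cN$ be the set of primary elements with squarefree norm. A prime on a summation sign restricts the variables to $\cN$. The map $n\mapsto\chi_n=\leg{\cdot}{n}$ is a bijection from $\cN$ to $\cF$. The character $\chi_n$ is even, has conductor $N(n)$, and satisfies $\overline\chi_n=\chi_{\overline n}$; see \cite[\S2]{BY}. We put $\delta=\delta_p=1$ if $p$ splits in $K$ and $\delta=-1$ if $p$ is inert.

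Let $\Theta$ be the group of characters modulo $9$ of order dividing $3$, with identity $\theta_0$. Then $\leg{\omega}{n}=\theta(N(n))$ for a fixed $\theta\in\Theta$. For $k\ge1$, let $\psi_{k,\theta}$ be the primitive Hecke character inducing $(n)\mapsto\leg kn\theta(N(n))$, and put $\psi_k=\psi_{k,\theta_0}$. This character depends only on the cubefree part of $k$, and is trivial only if $k$ is a cube and $\theta=\theta_0$.

For cubefree $k>1$ we have $\zeta(w)L(w,\psi_k)=\zeta_{\mq(k^{1/3})}(w)$. Dedekind's formula for the discriminant of a pure cubic field gives, for all cubefree $k$,
\begin{equation}\label{eq:HeckeFE}
L(w,\psi_k)=(2\pi)^{2w-1}\frac{\Gamma(1-w)}{\Gamma(w)}\prod_p\mathfrak d_p(k)^{1/2-w}\,L(1-w,\psi_k).
\end{equation}
The numbers $\mathfrak d_p(k)$ and the Euler factors $L_p(w,\psi_k)$ are as follows:
\[
\begin{array}{c|ccccc}
 & p\nmid 3k & 3\ne p\mid k & p=3,\ k\equiv\pm1\ (9) & p=3,\ k\equiv\pm2,\pm4\ (9) & p=3\mid k\\ \hline
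\mathfrak d_p & 1&p^2&3&3^3&3^5\\
L_p^{-1} & 1-t_p(k)p^{-w}+\delta p^{-2w} &1&1-3^{-w}&1&1
\end{array}
\]
Here $t_p(k)=\chi_\varpi(k)+\chi_{\overline\varpi}(k)$ if $p=\varpi\overline\varpi$, and $t_p(k)=0$ if $p$ is inert.

Put $\cL(k)=\max_{\theta\in\Theta}|(w-1)L(w,\psi_{k,\theta})|$. The following consequences of \eqref{eq:LS1} are proved in Section \ref{sec:moments}.

\begin{lemma}\label{lem:moments}
With implied constants that grow at most polynomially in $|w|$, we have
\begin{align}
\sum_{\chi\in\cF,\ q_\chi\le Q}|L(w,\chi)|^2&\ll Q^{1+\eps} &&(\re w=\tfrac12),\label{eq:m1}\\
\sum_{k\ \mathrm{cubefree},\ \rad(k)\le M}\cL(k)^2&\ll M^{3/2+\eps} &&(\tfrac12\le\re w\le3),\label{eq:m2}\\
\sum_{m\le M,\ (m,k)=1}\cL(mk)^2&\ll M^{1+\eps}\rad(k)^{1/2+\eps} &&(\re w=\tfrac34).\label{eq:m3}
\end{align}
\end{lemma}

\subsection{Gauss sums}
For primary $n$, put
\[
g(r,n)=\sum_{y\bmod n}\leg yn\exp\big(2\pi i\operatorname{Tr}(ry/n)\big),\qquad \tg(r,n)=\frac{g(r,n)}{N(n)^{1/2}},\qquad \tg(n)=\tg(1,n).
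\]
We use the following facts; see \cite[\S2]{BY} and \cite{HBP}. For $n\in\cN$, the root number $\epsilon(\chi_n)$ equals $\tg(n)$. In particular $\tg(\overline n)=\overline{\tg(n)}$. If $(r',n)=1$ and $(n,n')=1$, then
\begin{equation}\label{eq:twist}
\tg(rr',n)=\overline{\leg{r'}{n}}\,\tg(r,n),\qquad \tg(r,nn')=\overline{\leg{n}{n'}}\,\tg(r,n)\,\tg(r,n').
\end{equation}
For inert $p$, summing over the fibres of the trace gives $\tg(-p)=1$. Hence $\tg(n)=1$ for every squarefree primary $n\in\mz$.

At prime powers, $N(\varpi)^{-i}g(\varpi^k,\varpi^i)$ equals $\gamma_k(i)$ times $1$, $\tg(\varpi)$ or $\overline{\tg(\varpi)}$, according as $i\equiv0$, $1$ or $2\pmod3$. Here
\begin{equation}\label{eq:table}
\gamma_k(i)=\begin{cases}1,&i=0,\\ 1-N(\varpi)^{-1},&3\mid i,\ 0<i\le k,\\ N(\varpi)^{-1/2},&3\nmid i,\ i=k+1,\\ -N(\varpi)^{-1},&3\mid i,\ i=k+1,\\0,&\text{otherwise.}\end{cases}
\end{equation}

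\subsection{Kubota's Dirichlet series}
For nonzero $r\in\mz[\omega]$, put
\[
G(r,u)=\sum_{n\text{ primary}}\frac{\tg(r,n)}{N(n)^u},\qquad \zeta^*(u)=(1-3^{1/2-3u})\zeta_K(3u-\tfrac12),\qquad G^*(r,u)=\zeta^*(u)G(r,u).
\]
Note that $G(-r,u)=G(27r,u)=G(r,u)$. The letters $\eta,\eta'$ range over $\{\omega^i3^j:0\le i,j\le2\}$.

\begin{prop}[Patterson]\label{prop:K}
\leavevmode
\begin{enumerate}
\item[(i)] The function $(u-\frac56)G^*(r,u)$ is entire. In each vertical strip it is bounded by a polynomial in $N(r)$ and $|u|$.
\item[(ii)] For primary $r$ and $\re u\le\frac12$,
\[
G^*(\eta r,u)=N(r)^{1/2-u}\sum_{\eta'}\Gamma_{\eta,\eta'}(r;u)\,G^*(\eta'r,1-u).
\]
The coefficients depend on $r$ only modulo $9$. They are holomorphic for $\re u\le\frac12$, with polynomial growth in vertical strips there.
\item[(iii)] The residue of $G(r,u)$ at $u=\frac56$ depends only on $r$ modulo cubes. For $r=3^jn$ with $n$ primary and cubefree, it vanishes if $j=2$, and for $j=0,1$ it equals
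\[
C_0\,\overline{\tg(3^j,n)}\,N(r)^{-1/6},\qquad C_0=\frac{(2\pi)^{5/3}}{8\cdot3^{3/2}\,\Gamma(\frac23)\zeta_K(2)}.
\]
\end{enumerate}
\end{prop}

The continuation and functional equation are \cite[Theorem 6.1]{P}; see also the cubic case of \cite[Theorem 1]{BB}. The coefficients in (ii) are made up of Dirichlet polynomials at $3$, the factor $(1-3^{3u-5/2})^{-1}$, and the quotient $(2\pi)^{4u}\Gamma(\frac56-u)\Gamma(\frac76-u)/(\Gamma(u-\frac16)\Gamma(u+\frac16))$. For the growth, see \cite[\S4]{HBP} and \cite[(6.13)]{DFDS}. Part (iii) is Patterson's evaluation of the coefficients of the cubic theta function, as recorded in \cite[(6.8), (6.10) and Lemma 6.3]{DFDS}.

\section{Proof of Theorem \ref{thm:main}}
In this section we assume Theorem \ref{thm:sieve} and Lemma \ref{lem:moments}. Put
\[
\cA(w)=\sum_{\chi\in\cF}\frac{L(\frac12,\chi)}{q_\chi^{w}},\qquad P(w)=(w-1)(w-\tfrac56)(w-\tfrac34).
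\]
By Mellin inversion and a shift of contour, Theorem \ref{thm:main} follows from the next proposition.

\begin{prop}\label{prop:cont}
Let $\sigma_0=7/10$, or $\sigma_0=5/8$ on GRH. Then $P(w)\cA(w)$ extends holomorphically to $\re w>\sigma_0$, with polynomial growth in closed vertical strips. The residues of $\cA(w)$ at $1,\frac56,\frac34$ are $C_1,C_2,C_3$.
\end{prop}

\subsection{Local factors}
Let $\chi=\chi_\nu\in\cF$. The \emph{state} of $\chi$ at a prime $p$ is the cube root of unity $c=\chi(p)$ if $p\nmid q_\chi$, and is the prime $\varpi\mid(\nu,p)$ otherwise. A \emph{local function} at $p$ is a function $f$ of the state, and $f(\chi)$ is its value at the state of $\chi$. If $f(\varpi)=f(\overline\varpi)$ we write $f=[f(c);f(\varpi)]$. Everything referring to the states $\varpi,\overline\varpi$ is to be omitted when $p$ does not split.

Write $f(c)=\alpha_0+\alpha_1c+\alpha_2c^2$. For cubefree $k\ge1$, put
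\[
\widehat f(k)=\begin{cases}\alpha_0+f(\varpi)\chi_\varpi(k)+f(\overline\varpi)\chi_{\overline\varpi}(k),&p\nmid k,\\ \alpha_i,&p^i\,\|\,k,\ i=1,2.\end{cases}
\]
Given a local function $f_p$ at each $p$, we multiply out both sides and find that
\begin{equation}\label{eq:swap}
\sum_{\chi\in\cF}\prod_pf_p(\chi)=\sum_{k\text{ cubefree}}\prod_p\widehat f_p(k),
\end{equation}
provided that the resulting series converges absolutely.

Let $s,w$ be complex variables, and put $z=1-s$, $u=s+w-\frac12$ and $s'=s+2w-1$. At $p$ we write $S=p^{-s}$, $W=p^{-w}$, and
\begin{equation}\label{eq:vars}
\begin{gathered}
S'=pSW^2,\qquad X=(pS)^{-1},\qquad U=\sqrt p\,SW,\\ T=\sqrt p\,U,\qquad V=\sqrt p\,U^2,\qquad\tau=UV,\qquad x=cS,\qquad x'=cS'.
\end{gathered}
\end{equation}
Thus $S'=p^{-s'}$, $X=p^{-z}$ and $U=p^{-u}$. To \emph{twist} by $\theta_1,\theta_2\in\Theta$ is to multiply $S$ and $W$ by $\theta_1(p)$ and $\theta_2(p)$ at each $p\ne3$, keeping the relations \eqref{eq:vars}.

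For $k\ge0$, define a local function $\phi_k$ as follows, the congruences being modulo $3$:
\begin{align*}
\phi_k&=\Big[\sum_{i\equiv j}\gamma_k(i)\gamma_k(j)\,\overline c^{\,k+i}\,T^{i+j};\ \sum_{i\equiv j+1}\gamma_k(i)\gamma_k(j)\,T^{i+j}\Big]&&(p\text{ split}),\\
\phi_k(c)&=\sum_i\gamma_k(i)\,\overline c^{\,k+i}\,T^{2i}&&(p\text{ inert}).
\end{align*}
In both cases $\phi_0=[1+\overline cU^2;U]$ and $\phi_1=[V^2+\overline c;V]$. For split $p$, define also
\[
\phi_\varpi(c)=V+\overline cU,\qquad\phi_\varpi(\varpi)=1,\qquad\phi_\varpi(\overline\varpi)=\tau .
\]

\begin{lemma}\label{lem:G}
Let $a\in\cN$, let $k=\prod p^{k_p}$ be coprime to $N(a)$, and let $\re u\ge2$. Then
\[
\tg(a)\overline\chi_a(k)\,G(ak,u)=\sum_{\chi\in\cF}\epsilon(\chi)\,\overline\chi(3)^{k_3}\prod_{\varpi\mid a}\phi_\varpi(\chi)\prod_{p\nmid3N(a)}\phi_{k_p}(\chi).
\]
Replacing $G(ak,u)$ by $G(\omega^iak,u)$ multiplies each $U$ by $\theta(p)$, for some $\theta\in\Theta$.
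\end{lemma}

\begin{proof}
Consider the term $n$ of $G(ak,u)$, and let $a_p,n_p$ be the primary parts of $a,n$ above $p$. Modulo cubes, $a_pn_p$ is uniquely $\nu_pp^{l_p}$ with $\nu_p\in\{1,\varpi,\overline\varpi\}$ and $l_p\in\mz/3\mz$. Put $\nu=\prod\nu_p$. By \eqref{eq:twist},
\[
\tg(a)\overline\chi_a(k)\tg(ak,n)=\prod_p\tg(a_p)\tg(a_pp^{k_p},n_p)\prod_{p<p'}\overline{\leg{a_pn_p}{a_{p'}n_{p'}}}\prod_{p\ne p'}\overline{\leg{p^{k_p}}{a_{p'}n_{p'}}}.
\]
Since $\leg p{p'}=1$, reciprocity turns this into
\[
\tg(\nu)\prod_p\frac{\tg(a_p)\,\tg(a_pp^{k_p},n_p)}{\tg(\nu_p)}\,\overline\chi_{\nu/\nu_p}(p)^{k_p+l_p}.
\]
Now fix $\nu$ and sum over each $n_p$, using \eqref{eq:table}. For inert $p$ this gives $\phi_{k_p}$ at once.

For split $p$, write $n_p=\varpi^i\overline\varpi^j$. The Gauss sum factors over $\varpi$ and $\overline\varpi$, because $\leg{\varpi}{\overline\varpi}=1$. Suppose that $a_p=1$. If $i\equiv j$, then $\nu_p=1$, $l_p\equiv i$, and the two phases cancel. If $i\not\equiv j$ and the term is nonzero, then one of $i,j$ is divisible by $3$ and the other equals $k_p+1$. In that case $k_p+l_p\equiv0$ and the phase is $\tg(\nu_p)$. This gives $\phi_{k_p}$. If $a_p=\varpi$, the pairs $(i,j)=(0,0),(0,1),(2,0),(2,1)$ contribute $1,\overline cU,V,\tau$, and no others contribute.

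The last assertion follows from \eqref{eq:twist} and the formula for $\leg\omega n$.
\end{proof}

We next sum over $k$ and insert the local factor $\kappa$ of the functional equation of $L(s,\chi)$. Put
\begin{equation}\label{eq:fdef}
\kappa=\Big[\frac{1-\overline cX}{1-x};\sqrt p\,X\Big],\quad f^{(j)}=\kappa\sum_{i\ge0}X^i\phi_{i+j},\quad f^{(\varpi)}=\frac{\kappa\,\phi_\varpi}{\sqrt p\,X},\quad f^*=\Big[\frac1{1-x};W\Big],
\end{equation}
where $j=0,1,2$. Thus $f^*$ is the local factor of $L(s,\chi)q_\chi^{-w}$.

\begin{lemma}\label{lem:local}
Let $p\ne3$ and $\Pi=(1-\delta S'^3/p)/(1-S'^3)$.
\begin{enumerate}
\item[(i)] The functions in \eqref{eq:fdef} are rational in $S$ and $W$, and
\begin{equation}\label{eq:f0}
f^{(0)}=\Big[\Pi\,\frac{1+\delta W^3}{1-W^3}+\frac{(1-W^2)x}{(1-x)(1-x')};\ \Pi\,\frac{W+W^2}{1-W^3}\Big].
\end{equation}
\item[(ii)] Write $x/((1-x)(1-x'))=h_0+h_1c+h_2c^2$. Then
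\[
\widehat{f^{(0)}}(k)=(1-W^2)L_p(w,\psi_k)H_p(k;s,w),
\]
where $H_p=\Pi+h_0/L_p(w,\psi_k)$ if $p\nmid k$, and $H_p=h_i$ if $p^i\,\|\,k$ with $i=1,2$. Moreover
\[
\mathfrak d_p(k)^{1/2-w}H_p(k;s,w)=H_p(k;s',1-w).
\]
\item[(iii)] Let $|W|\le p^{-1/2}$. Each of $f^{(j)}$ and $f^{(\varpi)}$ is a power series $\sum_nf_nS^n$ in $|S|<1$. Here $f_n(c)$ is a multiple of $c^{n-j}$, and $f_n$ vanishes at $\varpi,\overline\varpi$ unless $n\equiv j\pmod 3$; for $f^{(\varpi)}$ we take $j=0$.

For $f^{(0)}$ we have $f_n\ll n+1$. For $f^{(1)}$ and $f^{(2)}$ we have $f_0=[\overline c^{\,j};0]$ and $f_n\ll p^{n/2}$. For $f^{(\varpi)}$, the term $f_0$ is the indicator of the state $\varpi$, and $f_n\ll p^{(n-1)/2}$ for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\kappa\sum_kX^k\phi_k$, fix the indices $i,j$ in the definition of $\phi_k$ and sum over $k$. For inert $p$ put $j=i$. We use $XT=W$, $WT=S'$ and $\overline cX=1/(px)$. The pair $(0,0)$ gives $1/(1-x)$. A pair with $i=j>0$ gives
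\[
x'^i\Big(\frac{1-1/p}{1-x}-1\Big)\quad\text{if }3\nmid i,\qquad x'^i\Big(\frac{1-1/p}{1-x}-\frac\delta p\Big)\quad\text{if }3\mid i.
\]
Since $x'/p=xW^2$, these terms add up to $\Pi+(1-W^2)x/((1-x)(1-x'))$.

For split $p$, a pair with $i>j$ contributes only if $3\mid j$. It then gives $W^{i-j}S'^j$, multiplied by $1-1/p$ if $j>0$. So the pairs with $i\ne j$ give $\Pi\,[2W^3;W+W^2]/(1-W^3)$ in total. This proves \eqref{eq:f0}. Rationality of the other functions follows from
\begin{equation}\label{eq:rec}
f^{(j+1)}=pS\,(f^{(j)}-\kappa\phi_j).
\end{equation}

(ii) The first formula follows from \eqref{eq:f0} on checking the cases $t_p(k)=2,-1,0$. The substitution $(s,w)\mapsto(s',1-w)$ interchanges $S$ and $S'$, and it fixes $SW$ and each $h_i/S$. As $p^{1-2w}=S'/S$, this settles the case $p\mid k$. For $p\nmid k$, put $J=(1-S^3)^{-1}$ and $J'=(1-S'^3)^{-1}$. Then $h_0=S(J-J')/(S-S')$, and
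\[
H_p=\frac{SJ-S'J'}{S-S'}-t_p(k)\,SW\,\frac{J-J'}{S-S'}+\frac\delta p\Big(1+\frac{S'J-SJ'}{S-S'}\Big)
\]
is invariant.

(iii) We have $|S'|\le|S|$. The assertions for $f^{(0)}$ can be read from \eqref{eq:f0}. The shape and the constant terms of the other series follow from \eqref{eq:rec}, from $pS\kappa=[\overline c\,(px-1)/(1-x);\sqrt p\,]$, and from
\[
f^{(\varpi)}(c)=\frac{x(px-1)(W+x')}{1-x},\qquad f^{(\varpi)}(\varpi)=1,\qquad f^{(\varpi)}(\overline\varpi)=p^2W^3S^3 .
\]
On the circle $|S|=p^{-1/2}$ we have $|X|=p^{-1/2}$ and $|T|\le1$, so that $\phi_k\ll(k+1)^2$. By \eqref{eq:fdef}, on this circle $f^{(j)}\ll1$ and $f^{(\varpi)}-f_0\ll p^{-1/2}$. Cauchy's estimate gives the remaining bounds.
\end{proof}

\subsection{The sieve}
For each of our local functions $f$, write $F(\chi)=f(\chi)/L_p(s,\chi)$. Until the end of this subsection, $s=\frac12$ and $\sigma=\re w>\frac12$. Then $X=S=p^{-1/2}$, $U=W$, $S'=V$ and $|V|\le|W|$. From \eqref{eq:fdef} and \eqref{eq:f0} we obtain
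\begin{equation}\label{eq:Fsize}
\begin{gathered}
F^{(0)}=[1+O(p^{-2\sigma});O(p^{-\sigma})],\qquad F^{(j)}=[\overline c^{\,j}+O(p^{-1/2});O(p^{-\sigma})]\quad(j=1,2),\\
F^{(\varpi)}(c)\ll p^{-\sigma},\qquad F^{(\varpi)}(\varpi),\ F^{(\varpi)}(\overline\varpi)\ll1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:b}
For $p\ne3$ there are functions $b_{i,p}(w)$, holomorphic in $\sigma>\frac12$, such that
\[
f^*=b_{0,p}f^{(0)}+b_{1,p}f^{(1)}+b_{2,p}f^{(2)}+b_{3,p}(f^{(\varpi)}+f^{(\overline\varpi)}),
\]
\[
b_{0,p}=1+O(p^{-2\sigma}),\qquad b_{1,p}=-p^{-2w}+O(p^{-2\sigma-1/2}),\qquad b_{2,p}\ll p^{-2\sigma-1/2},\qquad b_{3,p}\ll p^{-2\sigma}.
\]
\end{lemma}

\begin{proof}
Give $f$ the coordinates $(y_0,y_1,y_2,y_3)$ if $f/\kappa=[y_0+y_1\overline c+y_2\overline c^2;y_3]$. Then $f^*$ has $y_i=X^i/(1-X^3)$ for $i\le2$, and $y_3=W$. By \eqref{eq:f0},
\[
(f^{(0)}-f^*)/\kappa=[\,\overline cW^2+O(|W|^3);\ O(|W|^2)\,].
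\]
Only the $\phi_k$ with $k=3n+2$ involve $\overline c^2$. For these, $c^2\phi_k(c)$ is $(1-\tau)^2(1+T^3+\dots+T^{3n})^2$ if $p$ splits and $(1-\tau^2)(1+T^6+\dots+T^{6n})$ if $p$ is inert. Summing over $n$, we see that $f^*$ and $\beta f^{(0)}$ have the same coordinate $y_2$, where
\[
\beta=\frac{(1-W^3)(1-V^3)}{(1-\tau)(1-\delta\tau)(1+\delta W^3)}=1+O(|W|^2).
\]
So $f^*-\beta f^{(0)}$ has $y_2=0$, $y_1=-W^2+O(p^{-1/2}|W|^2)$ and $y_0,y_3\ll|W|^2$.

The functions $\kappa\phi_0$, $\kappa\phi_1$ and $f^{(\varpi)}+f^{(\overline\varpi)}$ also have $y_2=0$. Their coordinates $(y_0,y_1,y_3)$ are
\[
(1,W^2,W),\qquad(V^2,1,V),\qquad(2V,2W,1+\tau).
\]
This matrix has determinant $(1-\tau)^3$. For inert $p$ we keep only its upper left $2\times2$ block, which has determinant $1-\tau^2$. In both cases the inverse is $I+O(p^{-1/2})$. We express $f^*-\beta f^{(0)}$ in this basis and substitute $\kappa\phi_j=f^{(j)}-p^{-1/2}f^{(j+1)}$.
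\end{proof}

From now on $r$ ranges over the elements
\[
r=ade^2,\qquad a\in\cN,\quad d,e\ge1,\quad 3N(a)de\text{ squarefree}.
\]
Let $f_{r,3}=f^*$. For $p\ne3$, let $f_{r,p}$ be $f^{(0)}$, $f^{(1)}$, $f^{(2)}$ or $f^{(\varpi)}$, according as $p\nmid N(r)$, $p\mid d$, $p\mid e$ or $\varpi\mid(a,p)$. Let $b(r,w)$ be the product of the corresponding coefficients in Lemma \ref{lem:b}. For general $s$, define
\begin{equation}\label{eq:Ar}
\cA_r(s,w)=\sum_{\chi\in\cF}\prod_pf_{r,p}(\chi)=\sum_{\chi\in\cF}L(s,\chi)\prod_{p\ne3}F_{r,p}(\chi).
\end{equation}
By Lemma \ref{lem:b} and \eqref{eq:Fsize}, we have the absolutely convergent expansion
\begin{equation}\label{eq:sieve}
\cA(w)=\sum_rb(r,w)\cA_r(\tfrac12,w)\qquad(\re w\ge2).
\end{equation}
For $A,D,E\in\{1,2,4,\dots\}$, let $\cB$ be the block of those $r$ with $A\le N(a)<2A$, $D\le d<2D$ and $E\le e<2E$. Put
\[
\cA_\cB(w)=P(w)\sum_{r\in\cB}b(r,w)\cA_r(\tfrac12,w).
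\]
Given $w_0$ with $\frac12<\re w_0\le\frac52$, put also
\[
I_\cB(Q)=\frac1{2\pi i}\int_{(3)}\cA_\cB(w)\,Q^w\exp((w-w_0)^2)\,dw.
\]
Our two estimates for a block are as follows. In both, the implied constants grow at most polynomially in $|w|$ or $|w_0|$.

\begin{lemma}\label{lem:small}
The function $\cA_\cB(w)$ is holomorphic for $\sigma>\frac12$. Put $M_0=A^{3/2}DE^2$. For $\frac12+\eps\le\sigma\le3$,
\[
\cA_\cB(w)\ll(ADE)^{1-2\sigma+\eps}E^{-1/2}\big(M_0/A+(AM_0)^{1/4}\big)^{1/2}\Lambda,
\]
where $\Lambda=(M_0DE)^{1/4}$. If $\sigma=\frac34$ we may take $\Lambda=(DE)^{1/4}$. On GRH we may take $\Lambda=1$.
\end{lemma}

\begin{lemma}\label{lem:large}
For $Q\ge ADE$ we have
\[
I_\cB(Q)\ll Q^{1+\eps}A^{-1}D^{-3/2}E^{-2}+Q^{2/3+\eps}.
\]
On GRH we have $I_\cB(Q)\ll Q^{1+\eps}A^{-1}(DE)^{-3/2}$.
\end{lemma}

We first deduce the continuation in Proposition \ref{prop:cont} from these lemmas. The residues are found in Section \ref{sec:res}.

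Let $Q>ADE$, and write $A=Q^\alpha$, $D=Q^\beta$, $E=Q^\gamma$. Put
\[
\mu_1=\tfrac12\alpha+\beta+2\gamma,\qquad\mu_2=\tfrac58\alpha+\tfrac14\beta+\tfrac12\gamma,\qquad\mu=\max(\mu_1,\mu_2).
\]
Apply Lemma \ref{lem:large}, or else Lemma \ref{lem:small} on one of the lines $\sigma=\frac12+\eps$ and $\sigma=\frac34$. This gives $I_\cB(Q)\ll Q^{(1+\lambda)/2+\eps}$, where $\lambda$ is any of
\[
\lambda_0=\max(1-2\alpha-3\beta-4\gamma,\tfrac13),\qquad\lambda_1=\mu+\tfrac34\alpha+\beta+\tfrac12\gamma,\qquad\lambda_2=\mu+\tfrac12-\alpha-\tfrac12\beta-\tfrac32\gamma .
\]
We claim that one of these is at most $\frac25$. We may assume that $2\alpha+3\beta+4\gamma<\frac35$, since otherwise $\lambda_0\le\frac25$. If $\mu=\mu_1$, then
\[
\lambda_1=\tfrac54\alpha+2\beta+\tfrac52\gamma\le\tfrac23(2\alpha+3\beta+4\gamma)<\tfrac25 .
\]
If $\mu=\mu_2$, then $\alpha\ge6\beta$. Hence $\beta<\frac1{25}$, and
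\[
3\lambda_1+11\lambda_2=\tfrac{11}2+\beta-8\gamma<14\cdot\tfrac25 .
\]
This proves the claim.

On GRH, put $y=2\alpha+3\beta+3\gamma$. We may take either $\lambda=1-y$ or $\lambda=\mu-\gamma\le y/3$, and one of these is at most $\frac14$. Thus in both settings
\[
I_\cB(Q)\ll Q^{\sigma_0+\eps}\qquad(Q>ADE).
\]
For $0<Q\le ADE$, Lemma \ref{lem:small} with $\sigma=3$ gives $I_\cB(Q)\ll(Q/ADE)^3$. By Mellin inversion,
\[
\cA_\cB(w_0)=\int_0^\infty I_\cB(Q)\,Q^{-w_0}\frac{dQ}Q\ll(ADE)^{-\eps}(1+|w_0|)^{O(1)}\qquad(\sigma_0+2\eps\le\re w_0\le\tfrac52).
\]
So $\sum_\cB\cA_\cB$ converges locally uniformly in this strip, and by \eqref{eq:sieve} it continues $P\cA$. \qed

\subsection{Continuing $\cA_r(s,w)$}\label{sec:cont}
For $\vartheta=(j,\theta_1,\theta_2)$ with $0\le j\le2$, put
\[
\cA_r^\vartheta(s,w)=\sum_{\chi\in\cF}\chi(3)^j\prod_{p\ne3}f_{r,p}(\chi),
\]
where the local functions are twisted by $\theta_1,\theta_2$. By \eqref{eq:swap} and Lemma \ref{lem:local}(ii), this equals
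\begin{equation}\label{eq:kseries}
\frac1{L(2w,\theta_2^2)}\sum_{\substack{k\text{ cubefree}\\3^j\|k}}\frac{L(w,\psi_{k,\theta_2})}{L_3(w,\psi_{k,\theta_2})}\prod_{p\nmid3N(r)}H_p(k;s,w)\prod_{p\mid N(r)}\frac{\widehat f_{r,p}(k)}{(1-W^2)L_p(w,\psi_{k,\theta_2})},
\end{equation}
with $H_p$ twisted in the same way. If $w$ lies in any fixed vertical strip and $\re s$ is large enough, the series converges absolutely by the convexity bound. Its poles there lie on lines $w=\text{constant}$. In $\re w>\frac12$ there is at most a simple pole at $w=1$.

Now regard $u$ and $w$ as the independent variables, so that $z=w-u+\frac12$. For $\theta\in\Theta$, put
\begin{equation}\label{eq:Z}
Z_r^{\eta,\theta}(u,w)=\tg(a)\sum_{m\ge1}\frac{\theta(m)\overline\chi_a(mde^2)}{m^z}\,G^*(\eta mr,u).
\end{equation}
By Proposition \ref{prop:K}(i), this converges for $u\ne\frac56$ in any fixed vertical strip, once $\re w$ is large enough. Apply Proposition \ref{prop:K}(ii), and expand the dependence on $\pm m$ modulo $9$ in characters from $\Theta$. We obtain
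\begin{equation}\label{eq:ZFE}
Z_r^{\eta,\theta}(u,w)=N(r)^{1/2-u}\sum_{\eta',\theta'}\Gamma^{\eta,\theta}_{\eta',\theta'}(r;u)\,Z_r^{\eta',\theta'}(1-u,w),
\end{equation}
where the coefficients have the same properties as those in Proposition \ref{prop:K}(ii).

Let $\eta=\omega^i3^j$. Lemma \ref{lem:G} and \eqref{eq:fdef} give, for large $\re u$ and $\re z$,
\begin{equation}\label{eq:Zchi}
Z_r^{\eta,\theta}=\chi_a(3)^j\theta(N(a))N(a)^{s-1/2}\zeta^*(u)\sum_{\chi\in\cF}\epsilon(\chi)\overline\chi(3)^j\,\overline\theta(q_\chi)\,q_\chi^{z-1/2}L(z,\theta\overline\chi)\prod_{p\ne3}F_{r,p}(\chi),
\end{equation}
where the local functions are twisted, with $\theta_1=\overline\theta$. If $\re u\ge3$ and $\re w\ge3$, then \eqref{eq:f0} shows that $F^{(0)}=[1+O(p^{-2});O(|W|)]$. So \eqref{eq:Zchi} converges throughout that region, with at most a simple pole at $s=0$.

We insert the functional equation of $L(z,\theta\overline\chi)$. For $\theta\ne\theta_0$ its root number is $\epsilon(\theta)\overline{\epsilon(\chi)}\theta(q_\chi)\overline\chi(9)$. The result is
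\begin{equation}\label{eq:ZA}
Z_r^{\eta,\theta}(u,w)=\zeta^*(u)N(a)^{s-1/2}\sum_\vartheta R^{\eta,\theta}_{r,\vartheta}(s)\,\cA_r^\vartheta(s,w).
\end{equation}
The coefficients are made up of $\zeta(1-s)/\zeta(s)$ and factors at $3$. They are holomorphic for $\re s\ge\frac12$, with polynomial growth in vertical strips, uniformly in $r$. In the other direction, the same calculation gives
\begin{equation}\label{eq:AZ}
\cA_r(s,w)=\frac{\zeta(s)}{\zeta(1-s)}\frac{N(a)^{1/2-s}}{\zeta^*(u)}\sum_{j=0}^2\frac{\overline\chi_a(3)^j3^{-jz}}{1-3^{-3z}}\,Z_r^{3^j,\theta_0}(u,w).
\end{equation}

Put $\Xi(u,w)=(w-1)(u-\frac56)(u-w+\frac12)(u+w-\frac32)$, so that $\Xi(w,w)=P(w)$. Let $B$ be large and $1-B<\re u<B$. For $\re w$ large in terms of $B$, Cauchy's theorem and \eqref{eq:ZFE} give
\begin{multline}\label{eq:AFE}
\Xi(u,w)Z_r^{\eta,\theta}(u,w)=\frac1{2\pi i}\int_{(B)}N(r)^{(v-u)/2}\Big\{\Xi(v,w)Z_r^{\eta,\theta}(v,w)\frac{\exp((v-u)^2)}{v-u}\\
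+\Xi(1-v,w)\sum_{\eta',\theta'}\Gamma^{\eta,\theta}_{\eta',\theta'}(r;1-v)Z_r^{\eta',\theta'}(v,w)\frac{\exp((v+u-1)^2)}{v+u-1}\Big\}\,dv .
\end{multline}
Both $\Xi(v,w)$ and $\Xi(1-v,w)$ are divisible by $(w-1)(v-w+\frac12)$. Hence \eqref{eq:Zchi} continues the right side holomorphically to $\re w\ge3$. Then \eqref{eq:ZA} and \eqref{eq:kseries} continue it to any given strip in $w$, provided that $B$ is large enough.

It follows that $Z_r^{\eta,\theta}$ and $\cA_r$ are meromorphic on $\mathbb C^2$, and that $\Xi Z_r^{\eta,\theta}$ is holomorphic for $\re w>\frac12$. In particular, $P(w)\cA_r(\frac12,w)$ is holomorphic for $\re w>\frac12$.

\subsection{Proof of Lemma \ref{lem:small}}
We have just proved holomorphy. Take $u=w$ in \eqref{eq:AFE}, write $v=s+w-\frac12$, and use \eqref{eq:ZA} and \eqref{eq:AZ}. With $M_r=N(a)^{3/2}de^2\asymp M_0$, we obtain
\begin{equation}\label{eq:AFE2}
P(w)\cA_r(\tfrac12,w)=\sum_\vartheta\int\Omega_{r,\vartheta}(s,w)\,M_r^{s-1/2}\,(w-1)\cA_r^\vartheta(s,w)\,ds,
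\end{equation}
where the integral is over a vertical line far to the right. The kernels are holomorphic for $\re s>\frac12$. On each vertical line there, they have a majorant independent of $r$ whose integral is $(1+|w|)^{O(1)}$.

By Lemma \ref{lem:local}(iii) and \eqref{eq:kseries}, we have $\cA_r^\vartheta(s,w)=\sum_m\theta_1(m)\mathfrak a_r(m)m^{-s}$, where
\begin{equation}\label{eq:coeff}
\mathfrak a_r(m)=\frac{L(w,\psi_{k,\theta_2})}{L_3(w,\psi_{k,\theta_2})L(2w,\theta_2^2)}\prod_{p\mid mN(r)}\frac{\widehat f_{r,p,v_p(m)}(k)}{(1-W^2)L_p(w,\psi_{k,\theta_2})}.
\end{equation}
Here $3\nmid m$, the integer $k$ is the cubefree part of $3^jmd^2e$, and $f_{r,p,n}$ is the coefficient of $S^n$ in $f_{r,p}$.

In the rest of this proof, $\lesssim$ suppresses a factor $(ADEM)^\eps(1+|w|)^{O(1)}$. We claim that for any $|\xi_r|\le1$,
\begin{equation}\label{eq:claim}
\Sigma:=|w-1|\sum_{M\le m<2M}m^{-1/2}\Big|\sum_{r\in\cB}\xi_r\mathfrak a_r(m)\Big|\lesssim ADE\,\Delta^{1/2}\Lambda(M).
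\end{equation}
Here $\Delta=M/A+A^{1/2}+(AM)^{1/4}$, and $\Lambda(M)$ is $\Lambda$ with $M_0$ replaced by $M$.

The lemma follows from the claim. Indeed, split the Dirichlet series in \eqref{eq:AFE2} dyadically, and move the contour to $\re s=\frac12+\eps$ for the pieces with $M\le M_0$. The total is dominated by the bound for $M=M_0$. It remains to note that $A^{1/2}\le M_0/A$ and $b(r,w)\ll(ADE)^{-2\sigma+\eps}E^{-1/2}$.

To prove \eqref{eq:claim}, write $a=a_0a_1$ with $N(a_0)=(N(a),m)$. Write $m=m_0m_1$, where $m_0$ is composed of primes dividing $N(a_0)de$ and $(m_1,N(r))=1$. Given $a_0,d,e$, there are $\lesssim1$ choices for $m_0$. Put $M_1=2M/m_0\le2M/N(a_0)$.

By Lemma \ref{lem:local}(iii), the primes dividing $mde$ contribute $\lesssim(m_0/N(a_0))^{1/2}$ to the product in \eqref{eq:coeff}. A prime $\varpi\mid a_1$ contributes
\[
\chi_\varpi(3^jmd^2e)\,(1+O(N(\varpi)^{-1/2})),
\]
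where the error term does not depend on the other primes of $a_1$. Multiply out, and write $a_1=a_2a_3$, where $a_2$ is the product of the primes at which the error term is chosen. The symbol $\chi_{a_3}(m_1)$ enforces the coprimality of $a_3$ and $m_1$. Hence
\[
\Sigma\lesssim\sum_{a_0,a_2,d,e,m_0}\frac1{(N(a_0a_2)M_1)^{1/2}}\sum_{\substack{m_1\le M_1\\(m_1,3m_0de)=1}}\cL(3^jm_0m_1d^2e)\,\Big|\sumprime_{N(a_3)\le2A/N(a_0a_2)}\xi'_{a_3}\chi_{a_3}(m_1)\Big|,
\]
with coefficients $|\xi'_{a_3}|\le1$ that do not depend on $m_1$.

By \eqref{eq:LS2}, the sum over $m_1$ of the square of the last factor is $\lesssim A^2\Delta N(a_0)^{-2}N(a_2)^{-1}$. Cauchy's inequality therefore gives
\[
\Sigma\lesssim A\Delta^{1/2}\sum_{a_0}N(a_0)^{-3/2}\,\Sigma(a_0),\qquad\Sigma(a_0)=\sum_{d,e,m_0}\Big(\frac1{M_1}\sum_{m_1}\cL(3^jm_0m_1d^2e)^2\Big)^{1/2}.
\]
It now suffices to show that $\Sigma(a_0)\lesssim N(a_0)^{1/2}DE\,\Lambda(M)$. On GRH this follows from the Lindel\"of bound. For $\sigma=\frac34$ it follows from \eqref{eq:m3}.

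In the remaining case, restrict $m_0$ to a dyadic range and put $R=N(a_0)DEM_1\ll MDE$. The radical of $k$ divides the integer $3N(a_0)dem_1$, which is $O(R)$. So each cubefree $k$ arises from $\lesssim R/\rad(k)$ quadruples $(d,e,m_0,m_1)$. By \eqref{eq:m2}, the sum of $\cL^2$ over all the quadruples is $\lesssim R^{3/2}$. A second use of Cauchy's inequality bounds the contribution to $\Sigma(a_0)$ by
\[
\lesssim(DE\,R^{3/2}/M_1)^{1/2}\ll N(a_0)^{1/2}DE\,(MDE)^{1/4}.
\]
This proves \eqref{eq:claim}. \qed

\subsection{Proof of Lemma \ref{lem:large}}
By \eqref{eq:Ar}, on the line $\sigma=3$ we have
\[
\cA_\cB(w)=P(w)\sum_{\chi\in\cF}L(\tfrac12,\chi)\,Y(\chi,w),\qquad Y(\chi,w)=\sum_{r\in\cB}b(r,w)\prod_{p\ne3}F_{r,p}(\chi).
\]
Each $Y(\chi,w)$ is holomorphic for $\sigma>\frac12$.

Fix $\chi$, of conductor $q$. Divide the term $r$ of $Y(\chi,w)$ by $(qN(a))^{-w}(de)^{-2w}e^{-1/2}$. By Lemma \ref{lem:b} and \eqref{eq:Fsize}, what remains is a product over $p\ne3$. Its factor at $p\mid q$ is $O(1)$, and its factor at $p\nmid q$ is
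\[
\begin{array}{ll}
1+O(p^{-2\sigma})\quad\text{if }p\nmid N(r),\qquad& O(p^{-2\sigma})\quad\text{if }p\mid N(a),\\[2pt]
-\overline\chi(p)+O(p^{-1/2})\quad\text{if }p\mid d,\qquad& p^{2w+1/2}b_{2,p}\,\overline\chi(p)^2+O(p^{-1/2})\quad\text{if }p\mid e.
\end{array}
\]
Multiply out. Let $l$ be the product of the primes $p\nmid q$ at which an $O$-term from the first row is chosen. Given $l$, there are $O((ql)^\eps)$ choices for $a$. Let $d_1\mid d$ and $e_1\mid e$ collect the primes that divide $q$, or at which an $O$-term from the second row is chosen. Then
\[
Y(\chi,w)\ll\frac{(qQ)^\eps}{(qAD^2E^2)^\sigma E^{1/2}}\sum_{l}l^{-2\sigma+\eps}\sum_{d_1<2D,\ e_1<2E}\Big(\frac{(d_1e_1,q)}{d_1e_1}\Big)^{1/2}|\mathcal P_{l,d_1,e_1}(\chi)|,
\]
where we take $\eps<2\sigma-1$, and
\[
\mathcal P_{l,d_1,e_1}(\chi)=\sum_{d_2,e_2}\mu(d_2)\Big(\frac{d_1d_2}D\Big)^{-2w}\xi(e_2)\,\overline\chi(d_2e_2^2).
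\]
In this sum $D\le d_1d_2<2D$ and $E\le e_1e_2<2E$, and $d_2e_2$ is squarefree and coprime to $3ld_1e_1$. The coefficients $\xi(e_2)\ll E^\eps$ do not depend on $\chi$. Coprimality with $q$ is enforced by $\overline\chi$.

By \eqref{eq:LS1} and the trivial bound,
\[
\sum_{q_\chi<2R}|\mathcal P_{l,d_1,e_1}(\chi)|^2\ll(QR)^\eps\,\frac{DE}{d_1e_1}\,\Delta'(R),\qquad\Delta'(R)=R+R^{1/3}(DE)^{5/3},
\]
since $\min((DE)^2,RDE)\le R^{1/3}(DE)^{5/3}$. We also have $\sum_{d_1,e_1}(d_1e_1,q)/(d_1e_1)\ll(qQ)^\eps$.

The part of $I_\cB(Q)$ with $R\le q_\chi<2R$ may be integrated along any line with $\frac12<\sigma\le3$. By Cauchy's inequality and \eqref{eq:m1}, it is
\[
\ll(QR)^\eps(R_0/R)^\sigma\,(RD\,\Delta'(R))^{1/2},\qquad R_0=\frac Q{AD^2E^2}.
\]
Take $\sigma$ close to $\frac12$ if $R\le R_0$, and $\sigma=3$ otherwise. Summing over dyadic $R$ gives
\[
I_\cB(Q)\ll Q^\eps(R_0D\,\Delta'(R_0))^{1/2}\ll Q^\eps\Big(\frac{Q^2}{A^2D^3E^4}+Q^{4/3}\Big)^{1/2}.
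\]

On GRH, the sum over $d_2$ in $\mathcal P$ is $\ll(1+|w|)(qlQ)^\eps(D/d_1)^{1/2}$. Summing trivially over $e_2$, we may replace $\Delta'(R)$ by $RE$. This gives the second assertion. \qed

\subsection{Computing the residues}\label{sec:res}
Let $(w_1,w_2,w_3)=(1,\frac56,\frac34)$. We shall find constants $\rho_i$ and linear functionals $\ell_{i,p}$ on local functions such that
\begin{equation}\label{eq:functional}
\res_{w=w_i}\cA_r(\tfrac12,w)=\rho_i\prod_p\ell_{i,p}(f_{r,p}),\qquad\ell_{i,p}(f)\ll\max|f|,\qquad\ell_{i,p}(f^{(0)})=1+O(p^{-3/2}).
\end{equation}
Since $\sum_\cB\cA_\cB$ converges locally uniformly, we may take residues term by term in \eqref{eq:sieve}. The resulting sum converges absolutely, and by Lemma \ref{lem:b} it equals
\[
C_i=\rho_i\prod_p\ell_{i,p}(f^*).
\]

Exactly one of the lines $w=1$, $u=\frac56$, $s'=1$ passes through the point $(\frac12,w_i)$. So, by Section \ref{sec:cont}, we may compute the residue on a convenient part of that line and then continue it along the line. We write $\zeta_{K,p}$ for the Euler factor of $\zeta_K$ at $p$. We put $\iota_p=2$ if $p\equiv1\pmod3$, and $\iota_p=0$ otherwise.

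\emph{The line $w=1$.} For large $\re s$, only the term $k=1$ of \eqref{eq:swap} has a pole. Its residue is $\frac\pi{3\sqrt3}\prod_p\widehat f_{r,p}(1)/\zeta_{K,p}(1)$. By Lemma \ref{lem:local}(ii), the factors with $p\nmid3N(r)$ are $1+O(p^{-2}+p^{-3\re s})$, so the product converges for $\re s>\frac13$. This gives \eqref{eq:functional} for $i=1$, and
\begin{equation}\label{eq:C1}
C_1=\frac\pi{3\sqrt3}\prod_p\frac1{\zeta_{K,p}(1)}\Big(\frac1{1-p^{-3/2}}+\frac{\iota_p}p\Big)>0 .
\end{equation}

\emph{The line $u=\frac56$.} By Proposition \ref{prop:K}(iii), the left side of Lemma \ref{lem:G} has residue $C_0N(a)^{-1/6}\prod_p\varrho_p(k_p)$, where $\varrho_p(k)=1,p^{-1/3},0$ for $k\equiv0,1,2\pmod3$. For a local function with $\phi(c)=y_0+y_1\overline c+y_2\overline c^2$, put
\[
\ell_p(\phi)=\zeta_{K,p}(1)^{-1}\big(y_0+p^{-1/3}y_1+p^{-1/6}(\phi(\varpi)+\phi(\overline\varpi))\big).
\]
At $u=\frac56$ we have $T=p^{-1/3}$. Summing the geometric progressions coming from \eqref{eq:table}, we find for $p\ne3$ that
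\[
\ell_p(\phi_k)=\frac{\varrho_p(k)}{\zeta_{K,p}(2)},\qquad\ell_p(\phi_\varpi)=\frac{p^{-1/6}}{\zeta_{K,p}(2)} .
\]
Also $\ell_3(\overline c^{\,k})=\frac23\varrho_3(k)$. Hence, by \eqref{eq:Z} and \eqref{eq:AZ}, the residue of $\cA_r$ for large $\re z$ is
\[
\tfrac43\zeta_K(2)C_0\,\frac{\zeta(s)}{\zeta(1-s)}\prod_p\ell_p(f_{r,p}/\kappa).
\]
The factors with $p\nmid3N(r)$ equal $\zeta_{K,p}(2)^{-1}(1+p^{-z-1/3})/(1-p^{-3z})$. After we extract $\zeta(z+\frac13)$, the product converges for $\re z>\frac13$. This gives \eqref{eq:functional} for $i=2$, and
\begin{equation}\label{eq:C2}
C_2=\frac{(2\pi)^{5/3}\zeta(\frac56)}{18\sqrt3\,\Gamma(\frac23)}\prod_p\frac{1-p^{-5/6}}{\zeta_{K,p}(1)}\Big(\frac{1+p^{-5/6}}{1-p^{-3/2}}+\frac{\iota_p}p\Big)<0 .
\end{equation}

\emph{The line $s'=1$.} Let $\re w\le-10$, and let $\re s$ be large. Expand $\cA_r$ as in \eqref{eq:kseries}, and apply \eqref{eq:HeckeFE} to each term. This gives
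\[
\cA_r(s,w)=(2\pi)^{2w-1}\frac{\Gamma(1-w)}{\Gamma(w)}\frac{\zeta(2-2w)}{\zeta(2w)}\sum_{k\text{ cubefree}}\prod_pg_p(k),
\]
where
\[
g_p(k)=\frac{1-p^{2w-2}}{1-p^{-2w}}\,\mathfrak d_p(k)^{1/2-w}\,\frac{L_p(1-w,\psi_k)}{L_p(w,\psi_k)}\,\widehat f_{r,p}(k).
\]
For $p\ne3$ we have $g_p=\widehat{f'_p}$ for some local function $f'_p$. If $p\nmid3N(r)$, then Lemma \ref{lem:local}(ii) shows that $f'_p$ is $f^{(0)}$ evaluated at $(s',1-w)$. At $3$ we have $g_3(k)=\widehat{f'_3}(k)$ plus a linear combination of the $\theta(k)$ with $\theta\ne\theta_0$.

Now read \eqref{eq:swap} from right to left. We obtain series over $\chi$ of the shape \eqref{eq:Ar}, involving $L(s',\chi)$ and the $L(s',\theta\chi)$ with $\theta\ne\theta_0$. They converge for $\re s'>\frac12$. Only the term containing $\zeta(s')$ has a pole at $s'=1$, and its residue is $\prod_p(1-p^{-1})f'_p(1)$.

By the definition of the transform, $f'_p(1)$ is the sum over $i=0,1,2$ of the mean of $g_p$ on $p^i\mz_p^\times$. For $p\nmid3N(r)$ and $s'=1$, formula \eqref{eq:f0} gives, with $y=p^{w-1}$,
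\[
\Big(1-\frac1p\Big)f'_p(1)=\frac1p+\Big(1-\frac1p\Big)\frac{1-\delta y^6/p}{(1-y^3)(1-\delta y^3)}=\zeta_{K,p}(3-3w)\big(1+O(|y|^3/p)\big).
\]
So after we extract $\zeta_K(3-3w)$, the product converges for $\re w<1$.

At $w=\frac34$ we cancel $\zeta(2w)$ against its Euler factors. Since $s'-1=2(w-\frac34)$ when $s=\frac12$, we obtain \eqref{eq:functional} for $i=3$, and
\begin{equation}\label{eq:C3}
C_3=\sqrt{\frac\pi2}\,\frac{\Gamma(\frac14)}{\Gamma(\frac34)}\,\zeta(\tfrac12)\,\zeta_K(\tfrac34)\prod_p\frac{(1-p^{-1})(1-p^{-1/2})}{\zeta_{K,p}(\frac34)}\,\Sigma_p .
\end{equation}
Here, with $y=p^{-1/4}$ and $J=(1-y^6)^{-1}$,
\[
\Sigma_p=\begin{cases}
\dfrac{(1+y+y^2)^2(J+2y^3)}3+\dfrac{2(1+y^3+y^6)(J-y^3)}{3(1+y+y^2)}+(y^4+y^6)J,&p\equiv1\pmod3,\\[8pt]
(1-y^2)^{-1}+(y^4+y^6)J,&p\equiv2\pmod3,\\[4pt]
\big(\frac13(y+y^2)+y^3+y^7+y^9\big)J,&p=3.
\end{cases}
\]
The product converges absolutely and all its factors are positive. Both $\zeta(\frac12)$ and $\zeta_K(\frac34)$ are negative, so $C_3>0$. This completes the proof of Proposition \ref{prop:cont}. \qed

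\section{The cubic large sieve}
It remains to prove Theorem \ref{thm:sieve} and Lemma \ref{lem:moments}. This section is independent of Section 3, and the local notation of that section is no longer in force. We fix a smooth function $\Psi\ge0$ with compact support in $(0,\infty)$ and with $\Psi\ge1$ on $[1,2]$.

\subsection{Proof of Theorem \ref{thm:sieve}, estimate \eqref{eq:LS1}}
Young \cite[Theorem 1.3]{Y} proved that
\begin{equation}\label{eq:Young}
\sum_{l\le M}\ \sum_{\substack{\xi\bmod l\\\text{primitive}}}\Big|\sum_{x/y}\alpha_{x/y}\,\xi(x)\overline\xi(y)\Big|^2\ll(M^2+Q)^{1+\eps}\sum_{x/y}|\alpha_{x/y}|^2,
\end{equation}
where $x/y$ runs over the nonzero rationals in lowest terms with $|xy|\le Q$.

After splitting the sum according to the power of $3$ in $k$, we may assume that $3\nmid k$. By duality and reciprocity, we must then bound
\[
\sum_k\Big|\sumprime_{N(n)\le Q}b_n\leg nk\Big|^2.
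\]
The term $n=1$ is harmless. Every other $n\in\cN$ is $x+y\omega$ with $x,y$ coprime and nonzero. We have $|xy|\le N(n)$, and $x/y$ determines $n$.

Let $p^i\,\|\,k$. The character $\leg{\cdot}{p}^i$ is nontrivial on $(\mz[\omega]/p)^\times$ and trivial on $\mathbb F_p^\times$. So $\leg{x+y\omega}p^i$ is a function of $(x:y)\in\mathbb P^1(\mathbb F_p)$, bounded by $1$, with mean zero. Expanding its restriction to $\mathbb F_p^\times$ in characters, we get
\[
\leg{x+y\omega}p^i=\sum_{\substack{\xi\bmod p\\\xi\text{ nonprincipal}}}c_\xi\,\xi(x)\overline\xi(y)+c_0+c_1\mathbf 1_{p\mid x}+c_2\mathbf 1_{p\mid y},
\]
where $\sum|c_\xi|^2\le1$, $|c_0|\le2/(p-1)$ and $|c_1|,|c_2|\le2$.

Multiply these expansions over $p\mid k$. This gives a sum over factorizations $\rad(k)=l\,l_0l_1l_2$. We apply Cauchy's inequality to the factorizations and to the primitive characters modulo $l$. Each factorization comes from $O(M^\eps)$ values of $k$. Our sum is therefore
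\[
\ll M^\eps\sum_{l_0,l_1,l_2}l_0^{-2}\sum_{l\le M}\ \sum_{\substack{\xi\bmod l\\\text{primitive}}}\Big|\sum_{l_1\mid x,\ l_2\mid y}b_{x+y\omega}\,\xi(x)\overline\xi(y)\Big|^2 .
\]
Now \eqref{eq:Young} and the divisor bound give \eqref{eq:LS1}. \qed

\subsection{Proof of Lemma \ref{lem:moments}}\label{sec:moments}
We suppress powers of $1+|w|$. For $\sigma=\re w\ge1$, the estimate \eqref{eq:m2} follows from the convexity bound.

For $\frac12\le\sigma<1$, we use the approximate functional equation \cite[Theorem 5.3]{IK}, split it dyadically, and separate the conductor by Mellin inversion. This bounds an entire $L$-function of conductor at most $C$ by integrals of Dirichlet polynomials over ranges $N(n)\asymp X\ll C^{1/2+\eps}$. Their coefficients are $O(X^{-\sigma+\eps})$ and do not depend on the character. In these polynomials we may fix the part of $n$ whose norm is squarefull or a power of $3$. By Minkowski's inequality this costs only a factor $C^\eps$. The trivial characters contribute an acceptable amount to each estimate.

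For \eqref{eq:m1}, the polynomials have length $Q^{1/2+\eps}$, and \eqref{eq:LS1} applies.

For \eqref{eq:m2}, the function $L(w,\psi_{k,\theta})^2$ has conductor $O(M^4)$. The dual form of \eqref{eq:LS1} gives $\sum_k\cL(k)^4\ll M^{2+\eps}$. There are $O(M^{1+\eps})$ values of $k$, so Cauchy's inequality gives \eqref{eq:m2}.

Before proving \eqref{eq:m3}, we show that
\begin{equation}\label{eq:HS}
\sumprime_{\substack{N(n_1),N(n_2)\le X\\n_1\ne n_2}}\Big|\sum_m\Psi\Big(\frac mM\Big)\chi_{n_1}\overline\chi_{n_2}(m)\Big|^2\ll X^{2+\eps}M .
\end{equation}
The character $\chi_{n_1}\overline\chi_{n_2}$ is induced by a nontrivial $\chi\in\cF$, of conductor $q\le X^2$. By Mellin inversion, the inner sum is $\ll M^{1/2}X^\eps\int|\widetilde\Psi(\frac12+it)L(\frac12+it,\chi)|\,dt$. If $g=(n_1,n_2)$, then $q$ is the least common multiple of $N(n_1/g)$ and $N(n_2/g)$. In particular $N(g)\le Xq^{-1/2}$. So each $\chi$ arises from $O(X^{1+\eps}q^{-1/2})$ pairs, and \eqref{eq:HS} follows from \eqref{eq:m1}.

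Opening the square and applying Cauchy's inequality, we deduce from \eqref{eq:HS} that
\[
\sum_{m\le M}\Big|\sumprime_{N(n)\le X}b_n\chi_n(m)\Big|^2\ll(M+X^{1+\eps}M^{1/2})\sum_n|b_n|^2 .
\]
In \eqref{eq:m3} we may assume that $k$ is cubefree. We may also restrict to cubefree $m$, since the sum over the cube part of $m$ converges. The polynomials then have $X\ll(M\rad k)^{1+\eps}$ and $\sum|b_n|^2\ll X^{-1/2+\eps}$. So the last display gives \eqref{eq:m3}. \qed

\subsection{A trilinear estimate}
The proof of \eqref{eq:LS2} rests on the following bound.

\begin{lemma}\label{lem:tri}
If $|\alpha_h|,|\beta_n|,|\gamma_n|\le1$, then
\[
\sum_{1\le h\le H}\ \sumprime_{N(n_1),N(n_2)\le X}\alpha_h\beta_{n_1}\gamma_{n_2}\,\chi_{n_1}(h)\chi_{n_2}(h)\leg{n_1}{n_2}\ll X^\eps\big(HX^{3/2}+H^{3/4}X^{7/4}\big).
\]
\end{lemma}

Let a star restrict a sum to squarefree primary elements, and put
\[
\cT(X,Y)=\sumstar_{N(l_1),N(l_2)\le Y}\Big|\sumstar_{N(n)\le X}\leg n{l_1}\overline{\leg n{l_2}}\Big|^2 .
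\]

\begin{lemma}\label{lem:T}
We have $\cT(X,X)\ll X^{3+\eps}$.
\end{lemma}

We first show that Lemma \ref{lem:T} implies Lemma \ref{lem:tri}. We may take $h$ in a dyadic range $[H,2H]$. By Cauchy's inequality in $h$ and $n_1$, the square of the trilinear sum is
\[
\ll HX\sumprime_{N(n_2),N(n_3)\le X}\Big|\sum_h\Psi\Big(\frac hH\Big)\chi_{n_2}\overline\chi_{n_3}(h)\Big|\ \Big|\sumstar_{N(n_1)\le X}\leg{n_1}{n_2}\overline{\leg{n_1}{n_3}}\Big|.
\]
The terms with $n_2=n_3$ contribute $O(H^2X^3)$. By Cauchy's inequality, \eqref{eq:HS} and Lemma \ref{lem:T}, the other terms contribute $O(H^{3/2}X^{7/2+\eps})$. This proves Lemma \ref{lem:tri}.

The proof of Lemma \ref{lem:T} is a recursion in the manner of Heath-Brown \cite{HB1}, \cite{HB2}. Mean values of the same characters, ordered by conductor, are studied by de Faveri \cite{dF}.

\begin{proof}[Proof of Lemma \ref{lem:T}]
For any coefficients $\xi_n$,
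\[
\sumstar_{l_1,l_2}\Big|\sum_n\xi_n\leg n{l_1}\overline{\leg n{l_2}}\Big|^2=\sum_{n_1,n_2}\xi_{n_1}\overline{\xi_{n_2}}\,\Big|\sumstar_l\leg{n_1}l\overline{\leg{n_2}l}\Big|^2 .
\]
So the left side can only increase if $\xi_n$ is replaced by a majorant of $|\xi_n|$. By reciprocity, the identity also shows that $\cT(X,Y)=\cT(Y,X)$.

Let $1\le Y\le X$, and use the majorant $\exp(1-N(n)/X)$ on all of $\mz[\omega]$. The terms with $l_1=l_2$ contribute $O(X^2Y)$.

For $l_1\ne l_2$, put $g=(l_1,l_2)$. The character $\xi=\leg{\cdot}{l_1/g}\overline{\leg{\cdot}{l_2/g}}$ is primitive, to a modulus of norm $C$ with $1<C\le Y^2/N(g)^2$. We remove the condition $(n,g)=1$ by M\"obius inversion over $f\mid g$. With $X'=X/N(f)$, Poisson summation gives
\[
\Big|\sum_n\xi(n)\exp\Big(-\frac{N(n)}{X'}\Big)\Big|=\frac{2\pi X'}{\sqrt{3C}}\,\Big|\sum_{h\ne0}\overline\xi(h)\exp\Big(-\frac{4\pi^2X'N(h)}{3C}\Big)\Big| .
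\]
The terms with $N(h)>Z_g:=X^{\eps-1}Y^2/N(g)$ are negligible. By Mellin inversion, the others contribute
\[
\ll X^{1/2}\int|\Gamma(\tfrac12+it)|\,\Big|\sum_{0<N(h)\le Z_g}\frac{\overline\xi(h)}{N(h)^{1/2+it}}\Big|\,dt .
\]
Write $h$ as the product of a unit, a power of $1-\omega$, the square of a primary element, and a squarefree primary element. Fix the first three factors and split the last dyadically. Minkowski's inequality and the two properties of $\cT$ noted above give
\begin{equation}\label{eq:Trec}
\cT(X,Y)\ll X^2Y+X^{1+\eps}\sum_{N(g)\le Y}\ \max_{1\le Z\le Z_g}Z^{-1}\,\cT(Y/N(g),Z),
\end{equation}
where an empty maximum is zero.

Call $\lambda\in[0,1)$ admissible if, for every $\eps>0$, we have $\cT(X,Y)\ll X^{2+\eps}Y$ whenever $1\le Y\le X^\lambda$. Clearly $0$ is admissible. Suppose that $\lambda_0$ is admissible, and that $Y\le X^\lambda$ with $\lambda<1/(2-\lambda_0)$. For small $\eps$ we then have
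\[
Z_g\le Y^{\lambda_0}/N(g)\le(Y/N(g))^{\lambda_0}.
\]
Hence the last term of \eqref{eq:Trec} is $O(X^{1+\eps}Y^2)$, and $\lambda$ is admissible.

Iterating, we find that every $\lambda<1$ is admissible. Finally, $\cT(X,X)\le\cT(X^{1/\lambda},X)$, and we let $\lambda$ tend to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sieve}, estimate \eqref{eq:LS2}}
By dyadic subdivision, we may assume that $q_\chi\asymp Q$ and that $m$ carries the weight $\Psi(m/M)$. Open the square and write the two characters as $\chi_{n_1}$ and $\overline\chi_{\overline n_2}=\chi_{n_2}$.

Put $g=(N(n_1),N(n_2))$, and write $n_i=g_in_i'$ with $N(g_i)=g$. The character $\chi_{g_1}\chi_{g_2}$ is induced by $\chi_{g_3}$ for some $g_3\in\cN$ with $N(g_3)\mid g$. We remove the condition $(m,g/N(g_3))=1$ by M\"obius inversion over $l\mid g/N(g_3)$. For each $g$ there are $O(g^\eps)$ choices of $g_1,g_2,l$, and we fix one.

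The element $\nu=g_3n_1'n_2'$ lies in $\cN$, so Poisson summation gives
\[
\sum_m\Psi\Big(\frac{lm}M\Big)\chi_\nu(m)=\frac{M\,\tg(\nu)}{l\,N(\nu)^{1/2}}\sum_{h\in\mz}\overline\chi_\nu(h)\,\widehat\Psi\Big(\frac{hM}{lN(\nu)}\Big),
\]
where $\widehat\Psi$ is the Fourier transform. The term $h=0$ occurs only if $\nu=1$, and it contributes $O(Q^{1+\eps}M)$ in total.

Put $X=Q/g$, so that $N(n_i')\asymp X$. We may restrict the other terms to
\[
0<|h|\le H:=(QM)^\eps\, l\,N(g_3)X^2/M.
\]
By \eqref{eq:twist}, $\tg(\nu)$ is $\overline{\leg{n_1'}{n_2'}}$ times bounded functions of $n_1'$ and of $n_2'$. This symbol enforces $(n_1',n_2')=1$. The remaining condition $(n_1',\overline{n_2'})=1$ is removed by M\"obius inversion over $f$ with $f\mid n_1'$ and $\overline f\mid n_2'$. We separate the variables in $\widehat\Psi$ by Mellin inversion on the line with real part $\eps$.

For each $f$ we are left with the complex conjugate of a sum as in Lemma \ref{lem:tri}, with $X$ replaced by $O(X/N(f))$. The sum over $f$ converges. Hence the contribution of our choice of $g_1,g_2,l$ is
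\[
\ll\frac{(QM)^\eps M}{l\,N(g_3)^{1/2}X}\big(HX^{3/2}+H^{3/4}X^{7/4}\big)\ll\frac{(QM)^\eps}{g^2}\big(Q^{5/2}+Q^{9/4}M^{1/4}\big).
\]
Summing over $g$ proves \eqref{eq:LS2}. \qed

\end{document}
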